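\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[text={6.5in,9in},centering]{geometry}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\algo}[1]{\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Optimal Distributed Scheduling with Carrier Sensing]{Optimal Bounds for Distributed Wireless Scheduling in the SINR Model with Carrier Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study distributed scheduling in the SINR model. Each of $n$ links must deliver one packet, all using the same power, and the benchmark is the length $\chi$ of an optimal centralized schedule. The best published bound in terms of $n$ is $O(\chi\log n)$ slots, for distributed and centralized algorithms alike.

We show that the logarithmic factor becomes an additive term when senders have one-bit carrier sensing. A simple randomized algorithm delivers and acknowledges all packets in $O(\chi+\log n)$ slots, with high probability. The bound holds in every metric space, for every path loss exponent and noise level, and from any initial transmission probabilities. The algorithm needs no estimate of $n$ or $\chi$. Both terms are necessary, so the bound is optimal.
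\end{abstract}

\maketitle

\section{Introduction}

How much time do wireless links lose by sharing a channel without a coordinator? In the \emph{scheduling} problem, each of $n$ sender-receiver pairs has a packet to deliver, and we want all of them delivered in as few slots as possible. We use the SINR model of interference, whose worst-case study began with Moscibroda and Wattenhofer \cite{MW06}. The benchmark is the number $\chi$ of slots in an optimal schedule.

Halld\'orsson and Mitra \cite{HM11} showed that the backoff algorithm of Kesselheim and V\"ocking \cite{KV10} uses $O(\chi\log n)$ slots. They also showed that distributed algorithms need $\Omega(\log n)$ slots on some instances with $\chi=2$. These bounds leave open whether $\log n$ is really a factor or only an additive term, and their paper closes by asking for a better asymptotic ratio. The difficulty is not only a distributed one. For the basic case of uniform power, we know of no published centralized algorithm that does better in terms of $n$.

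In this work, we show that for uniform power the term is additive, provided that a silent sender can tell whether the received power is below a threshold. This ability, \emph{carrier sensing}, is a standard feature of radios. With it, the complexity of distributed scheduling is $\Theta(\chi+\log n)$. In particular, links that never exchange a control message other than an acknowledgment come within a constant factor of the centralized optimum whenever $\chi=\Omega(\log n)$.

\section{Preliminaries and Contributions}
\label{sec:model}

Let $L$ be a set of $n$ links in a metric space with distance $d$. Link $v$ has sender $s_v$, receiver $r_v$ and length $\ell_v=d(s_v,r_v)>0$. All nodes use the same power $P$. We are given a path loss exponent $\alpha>0$, an SINR threshold $\beta>0$ and a noise level $N\ge 0$. When the senders of a set $S$ transmit, the packet of $v\in S$ is received if and only if
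\begin{equation}
\sum_{u\in S\setminus\{v\}}\frac{P}{d(s_u,r_v)^\alpha}\ \le\ I_v := \frac{P}{\beta \ell_v^\alpha}-N .
\label{eq:sinr}
\end{equation}
We assume that every \emph{tolerance} $I_v$ is positive. It may be arbitrarily small, so weak links are allowed. A set $S$ is \emph{feasible} if (\ref{eq:sinr}) holds for all $v\in S$. The \emph{scheduling number} $\chi$ is the least number of feasible sets that partition $L$. Throughout, constants depend only on $\alpha$ and $\beta$.

\subsection*{Distributed algorithms}
Time is slotted and the nodes share a slot counter. Each packet must be sent directly over its own link. A sender stops when it receives an acknowledgment from its receiver. Acknowledgments use the same channel and the same power, and are subject to the SINR condition.

To this model of \cite{KV10,HM11} we add carrier sensing. Define the \emph{radius} of link $v$ by
\[ R_v=\eta\,(P/I_v)^{1/\alpha}, \qquad\text{where } \eta=2(1+\beta^{-1/\alpha}). \]
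In a slot in which $s_v$ listens, it learns one bit: whether the total power it receives from other nodes is less than $P/R_v^\alpha=I_v/\eta^\alpha$. A node cannot sense while it transmits. Apart from this threshold, a sender needs no knowledge of the instance.

\subsection*{Affectance}
We use a variant of affectance \cite{GHWW09,HW09,KV10} that is measured at the senders, since that is where decisions are made. Write $d(u,v)=d(s_u,s_v)$ and define
\[ \delta_v(u)=\max\{R_v,\,d(u,v)\}, \qquad a_u(v)=\left(\frac{R_v}{\delta_v(u)}\right)^{\alpha}\in(0,1]. \]
We call $a_u(v)$ the affectance of $u$ on $v$, and let $a_S(v)=\sum_{u\in S}a_u(v)$. Note that $a_v(v)=1$.

Suppose that the senders of a set $X$ transmit. We say that link $v$ is \emph{clear} if $a_{X\setminus\{v\}}(v)<1$. This does not depend on whether $v$ itself transmits, and for a listening sender it is exactly the bit that it senses. The following lemma, proved in Section \ref{sec:acks}, is all that we need from the SINR condition.

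\begin{lemma}
\label{lem:model}
Let $C_0=1+(2\eta)^\alpha$.
\begin{enumerate}
\item[(a)] Suppose that every receiver that gets its packet sends an acknowledgment in the next slot, and that no other node transmits in that slot. Then each link that transmits while clear has its packet received and acknowledged.
\item[(b)] If $S$ is feasible, then $a_S(v)\le C_0$ for every $v\in S$.
\end{enumerate}
\end{lemma}

\subsection{Related Work}

Scheduling with uniform power is NP-hard \cite{GOW07}. A largest feasible subset can be approximated within a constant factor \cite{GHWW09,SODA11}, and doing so repeatedly gives an $O(\log n)$-approximation for scheduling. In the plane there is also an $O(\log\Delta)$-approximation, where $\Delta$ is the ratio between the extreme link lengths \cite{GOW07,H12}. A constant factor was claimed in \cite{HW09}, but the proof was faulty; see \cite{SODA11}.

More is known for other power regimes. For linear power, a randomized algorithm uses $O(\chi+\log^2 n)$ slots \cite{FKV09}, and a centralized one achieves a constant factor \cite{T11}. With power control in doubling metrics, Halld\'orsson and Tonoyan obtained a ratio of $O(\log^*\Delta)$ \cite{HT15a}, and $O(\log\log\Delta)$ using oblivious powers \cite{HT15b}. They also showed that their conflict graph method cannot beat $\Omega(\log\Delta/\log\log\Delta)$ for uniform power \cite{HT18}.

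The closest work on distributed scheduling is \cite{KV10,HM11}. It uses no carrier sensing, and it applies to all length-monotone, sublinear power assignments. For powers strictly between uniform and linear, the ratio of that algorithm can be $\Omega(\log n/\log\log n)$ even when $\chi$ is large \cite{HT15b}.

Carrier sensing has been used in the SINR model for dominating sets \cite{SRS08}, for finding one large feasible set \cite{PV12}, and for queue stability \cite{AHM12}. Doubling and halving a probability in response to feedback is an old idea; see \cite{SJX13,G16} for its use in finding maximal independent sets. The first step of our algorithm is essentially the \textsc{Try\&Adjust} rule of Halld\'orsson, Tonoyan, Wang and Yu \cite{HTWY16}. They use it for local broadcast in time linear in the maximum degree plus $\log n$, with a single communication range and a metric of bounded growth. With links of many lengths, the analogue of the degree is $\max_v a_L(v)$, which can be $\Omega(n)$ when $\chi=2$.

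\subsection{Our Contributions}

We prove the following.

\begin{theorem}
\label{thm:main}
There is a distributed algorithm with one-bit carrier sensing that, for every set of $n$ links with uniform power in any metric space and every $\varepsilon\in(0,1)$, delivers and acknowledges all packets within $O(\chi+\log(n/\varepsilon))$ slots with probability at least $1-\varepsilon$.
\end{theorem}

The links served in one slot form a feasible set, so $\chi$ slots are necessary on every instance. The second term is necessary too, by an adaptation of the lower bound of \cite{HM11}.

\begin{theorem}
\label{thm:lb}
For every $n$, there is a set of $n$ links on the line with $\chi=O(1)$ on which every distributed algorithm with uniform power uses $\Omega(\log n)$ slots with high probability. This holds even if listening nodes measure the received power exactly.
\end{theorem}

The proof of Theorem \ref{thm:main} has two parts. The first is a local guarantee that uses no geometry. From any state, a link finishes in time proportional to the affectance on it from unfinished links, with an exponential tail \emph{of constant rate}. This alone is not enough, since a long link may be affected by a huge number of short ones.

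The second part is structural. We use an optimal schedule to give each link $v$ a \emph{rank} of at most $\chi$ and a \emph{budget} $b(v)$. Except for links of total affectance $O(b(v))$ on $v$, every link has rank lower than that of $v$ by at least $b(v)/2$. So the time that $v$ spends after those lower links are gone is paid for by the difference in rank. The constant-rate tails let us add these delays along a chain of links while paying $O(\log n)$ only once.

The main tool for the second part is a domination principle for affectance (Lemma \ref{lem:dom}). It is modeled on the potential theory of quasi-metric kernels, where Ptolemy-type inequalities play the same role \cite{FNV14,GV20}. Its proof uses a weighted form of the anti-feasibility argument of \cite{HM11}. All proofs are self-contained, and we have not tried to optimize constants.

\section{$O(\chi+\log n)$-Slot Distributed Scheduling Algorithm}

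The algorithm \algo{Sense} runs in rounds of two \emph{steps}. Each step consists of a data slot followed by an acknowledgment slot. Let $m(t)$ be the largest power of two that divides $t$, so that $m(1),m(2),\ldots=1,2,1,4,1,2,1,8,\ldots$

\begin{algorithm}
\caption{Sense (run by each sender)}
\begin{algorithmic}[1]
\STATE $p\leftarrow 1$
\FOR{$t=1,2,\ldots$}
  \STATE \emph{Adaptive step:} transmit with probability $p$, otherwise listen
  \STATE \textbf{if} acknowledged \textbf{then} halt
  \STATE \textbf{if} listened and was clear \textbf{then} $p\leftarrow 2p$ \textbf{else} $p\leftarrow p/2$
  \STATE $q\leftarrow 2^{-m(t)}$
  \STATE \emph{Common step:} transmit with probability $q$, otherwise listen
  \STATE \textbf{if} acknowledged \textbf{then} halt
  \STATE \textbf{if} listened and was clear \textbf{then} $p\leftarrow\max\{p,q\}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The value $p_u$ held by link $u$ is always a power of two in $(0,1]$, since a link with $p_u=1$ does not listen in the adaptive step. A link that has been blocked for a long time may have a tiny $p_u$. The purpose of the common step is to restore it quickly once the blocking ends.

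A link is \emph{active} until it halts. Let $\tau_v$ be the round in which $v$ halts, let $L_t=\{u:\tau_u>t\}$, and let $\mathcal{H}_t$ be the history up to the end of round $t$. The two parts of the analysis are as follows.

\begin{theorem}
\label{thm:local}
Let $\lambda=1/2000$. For every link $v$ and every $t\ge0$,
\[ \Ex\big[e^{\lambda(\tau_v-t)}\mid \mathcal{H}_t\big]\le 3\,e^{2a_{L_t}(v)} . \]
\end{theorem}

\begin{theorem}
\label{thm:rank}
There are constants $c_0,c_1,c_2>0$ such that each link $v\in L$ can be given a rank $\rho(v)$, a budget $b(v)$ with $c_0\le b(v)\le\rho(v)\le\chi$, and a set $Q(v)\subseteq L$ of predecessors, with the following properties.
\begin{enumerate}
\item[(i)] Every $u\in Q(v)$ has $\rho(u)\le\rho(v)-b(v)/2$.
\item[(ii)] $a_{L\setminus Q(v)}(v)\le c_1 b(v)$.
\item[(iii)] For every $A\ge 8$, the weights $W(u)=e^{A\rho(u)}a_L(u)^2$ satisfy
\[ \sum_{u\in Q(v)}a_u(v)\,W(u)\le c_2\,e^{-Ab(v)/2}\,W(v). \]
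\end{enumerate}
\end{theorem}

We first derive the main result from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a constant $A\ge8$ with $(A/2-2c_1)c_0\ge\ln(3e^2(1+c_2))$. We show by induction on the rank that
\begin{equation}
\Ex\, e^{\lambda\tau_v}\le W(v)\qquad\text{for all } v\in L.
\label{eq:mgf}
\end{equation}
Fix $v$ and write $Q=Q(v)$ and $b=b(v)$. Let $\sigma$ be the first $t\ge0$ with $a_{Q\cap L_t}(v)\le1$. This is a stopping time, and it is almost surely finite by Theorem \ref{thm:local}. By (ii) we have $a_{L_\sigma}(v)\le c_1b+1$. Applying Theorem \ref{thm:local} on each event $\{\sigma=t\}$ gives
\[ \Ex\, e^{\lambda\tau_v}\le 3e^{2c_1b+2}\;\Ex\, e^{\lambda\sigma}. \]
If $\sigma\ge1$, then the links $u\in Q\cap L_{\sigma-1}$ have total affectance more than $1$ on $v$, and each has $\tau_u\ge\sigma$. So in all cases
\[ e^{\lambda\sigma}\le 1+\sum_{u\in Q}a_u(v)\,e^{\lambda\tau_u}. \]
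By (i), the induction hypothesis applies to every $u\in Q$. Also $1\le e^{-Ab/2}W(v)$, since $\rho(v)\ge b$ and $a_L(v)\ge1$. Using (iii), we get $\Ex\, e^{\lambda\sigma}\le(1+c_2)e^{-Ab/2}W(v)$. Hence
\[ \Ex\, e^{\lambda\tau_v}\le 3e^2(1+c_2)\,e^{-(A/2-2c_1)b}\,W(v)\le W(v), \]
which proves (\ref{eq:mgf}).

Finally, $W(v)\le e^{A\chi}n^2$. By Markov's inequality and a union bound, some link is active after $T$ rounds with probability at most $n^3e^{A\chi-\lambda T}$. This is at most $\varepsilon$ once $T\ge(A\chi+3\ln n+\ln(1/\varepsilon))/\lambda$. A round takes four slots.
\end{proof}

The analysis never uses the initial values of the $p_u$ or of the common round counter. So if links wake up at arbitrary times, they all finish within $O(\chi+\log n)$ slots of the last wake-up, with high probability.

\subsection{The Local Guarantee}

We now prove Theorem \ref{thm:local}. Fix a link $v$ and write $h_u=a_u(v)$. Define the \emph{remaining affectance} $F$ and the \emph{contention} $D$ by
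\[ F=\sum_u h_u,\qquad D=\sum_u h_up_u\le F, \]
where both sums range over the active links $u\ne v$.

Consider one step, conditioned on everything before it, and let primes denote values after the step. Each active link $u$ transmits independently with some probability $x_u$, which is $p_u$ or $q$. Again summing over active $u\neq v$, let
\[ Y=\sum_{u \text{ transmits and is clear}}h_u, \qquad\qquad J=\sum_{u\text{ listens and is clear}}h_ux_u . \]
By Lemma \ref{lem:model}(a), $F'\le F-Y$. The contention can grow only through the links counted in $J$. The next lemma says that such growth is paid for by successes, because a link that listened and was clear would have succeeded had it transmitted.

\begin{lemma}
\label{lem:exchange}
$\Ex[Je^{-Y}]\le e\cdot\Ex[Ye^{-Y}]$.
\end{lemma}
\begin{proof}
Fix an active link $u\ne v$, and condition on decisions of the other links that make $u$ clear. Let $Y_0$ and $Y_1$ be the values of $Y$ when $u$ listens and when it transmits, respectively. An extra transmitter cannot make any link clear, so $Y_1\le Y_0+h_u\le Y_0+1$. The term of $u$ in $Je^{-Y}$ has conditional expectation
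\[ (1-x_u)\,h_ux_u\,e^{-Y_0}\le e\cdot x_uh_u\,e^{-Y_1}. \]
The right side is $e$ times the conditional expectation of the term of $u$ in $Ye^{-Y}$. If $u$ is not clear, both terms vanish. Now take expectations and sum over $u$.
\end{proof}

Let $\gamma=1/100$, and define the potential
\[ V=(1+D/5)\,e^{F}\,p_v^{-\gamma} \]
while $v$ is active, and $V=0$ afterwards. While $v$ is active, $1\le V\le e^{2F}p_v^{-\gamma}$.

\begin{lemma}
\label{lem:drift}
In an adaptive step, $\Ex V'\le 0.997\,V$. In a common step, $\Ex V'\le V$.
\end{lemma}
\begin{proof}
Assume that $v$ is active, and let $G=(1+D'/5)e^{F'-F}$. In an adaptive step $D'\le D/2+\frac32J$, and in a common step $D'\le D+J$. Put $\mu=1/2$ in the first case and $\mu=1$ in the second. By Lemma \ref{lem:exchange}, and since $3e/10\le1$ and $(1+Y)e^{-Y}\le1$,
\begin{equation}
\Ex G\le\Ex\Big[\Big(1+\frac{\mu D}{5}+\frac{3J}{10}\Big)e^{-Y}\Big]
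\le\Big(1+\frac{\mu D}{5}\Big)\Ex\big[(1+Y)e^{-Y}\big]\le 1+\frac{\mu D}{5}.
\label{eq:G}
\end{equation}
In a common step $p_v$ does not decrease, so (\ref{eq:G}) gives $\Ex V'\le V$.

Now consider an adaptive step. If $v$ is clear, then it halts or doubles $p_v$. Otherwise it halts or halves $p_v$. Let $\xi$ be the indicator that $v$ is not clear. Then
\[ \frac{V'}{V}\le\frac{G}{1+D/5}\,\Big(2^{-\gamma}+(2^\gamma-2^{-\gamma})\,\xi\Big). \]
If $D>1/8$, then (\ref{eq:G}) gives
\[ \frac{\Ex V'}{V}\le2^\gamma\,\frac{1+D/10}{1+D/5}\le2^\gamma\cdot\frac{81}{82}<0.997 . \]
Suppose that $D\le1/8$. By Markov's inequality, $\Ex\xi\le D$. Since $D'\le2D$, we always have $G\le2(1+D/5)$. Together with (\ref{eq:G}), this gives
\[ \frac{\Ex V'}{V}\le2^{-\gamma}+(2^\gamma-2^{-\gamma})\cdot2D\le\tfrac34\,2^{-\gamma}+\tfrac14\,2^\gamma<0.997 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
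Condition on $\mathcal{H}_t$. We may assume that $v$ is active, as otherwise $\tau_v\le t$. Let $f=a_{L_t}(v)$, so that $F\le f$ from now on.

Let $x\ge1$ be a power of two. One of the rounds $t+1,\ldots,t+2x$ is an odd multiple of $x$, and its common step has $q=2^{-x}$. By Markov's inequality, $v$ is active but not clear in that step with probability at most $f2^{-x}$. In all other cases, at the end of that round $v$ has halted or has $p_v\ge2^{-x}$, and so $V\le e^{2f}2^{\gamma x}$. By Lemma \ref{lem:drift}, $v$ then survives another $250x$ rounds with probability at most
\[ 0.997^{250x}\,e^{2f}\,2^{\gamma x}\le e^{2f}2^{-x}. \]
Hence $\Pr[\tau_v-t>252x]\le2e^{2f}2^{-x}$.

For real $z\ge252$, choose $x$ with $252x\le z<504x$. We obtain
\[ \Pr[\tau_v-t>z]\le2e^{2f}2^{-z/504}\le2e^{2f}e^{-2\lambda z}. \]
This also holds for $0\le z<252$, where the bound exceeds $1$. Therefore
\[ \Ex\, e^{\lambda(\tau_v-t)}\le1+\int_0^\infty\lambda e^{\lambda z}\cdot2e^{2f}e^{-2\lambda z}\,dz=1+2e^{2f}\le3e^{2f}. \qedhere \]
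\end{proof}

\subsection{Ranking the Links}

We now prove Theorem \ref{thm:rank}, beginning with the geometry. We use repeatedly that $|\delta_x(u)-\delta_x(y)|\le d(u,y)$. Say that link $x$ \emph{covers} link $v$ if $R_x>\delta_v(x)$, that is, if $R_x>R_v$ and $R_x>d(x,v)$.

\begin{lemma}
\label{lem:cover}
If $x$ covers $v$, then $a_y(v)\le2^\alpha a_y(x)$ for every link $y$.
\end{lemma}
\begin{proof}
We have $\delta_x(y)\le R_x+d(v,y)$. Hence $\delta_x(y)/R_x\le1+d(v,y)/R_v\le2\delta_v(y)/R_v$.
\end{proof}

\begin{lemma}
\label{lem:ptolemy}
Let $v,x,u,y$ be links such that $x$ does not cover $v$ and $d(u,y)\delta_v(x)\le d(x,y)\delta_v(u)$. Then
\[ \frac{a_y(x)}{a_y(v)}\le4^\alpha\,\frac{a_u(x)}{a_u(v)} . \]
\end{lemma}
\begin{proof}
The claim is equivalent to $\delta_x(u)\delta_v(y)\le4\delta_x(y)\delta_v(u)$. Write $\{x,u\}=\{w,w'\}$ with $\delta_v(w)\le\delta_v(w')$.

If $\delta_v(y)\le2\delta_v(w)$, then
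\[ \delta_x(u)\delta_v(y)\le\big(\delta_x(y)+d(u,y)\big)\delta_v(y)\le2\delta_x(y)\delta_v(u)+2d(u,y)\delta_v(x)\le4\delta_x(y)\delta_v(u). \]

Otherwise, $d(w,y)\ge\delta_v(y)-\delta_v(w)>\delta_v(y)/2$. Since $R_x\le\delta_v(x)$, the triangle inequality gives $\delta_x(u)\le\delta_v(x)+\delta_v(u)\le2\delta_v(w')$. So $\delta_x(u)\delta_v(y)\le4d(w,y)\delta_v(w')$. For either choice of $w$, the hypothesis bounds this by $4d(x,y)\delta_v(u)\le4\delta_x(y)\delta_v(u)$.
\end{proof}

The next lemma is the domination principle. It says that if $Z$ affects the members of $X$ much more than $X$ itself does, then the same is true at any link that $X$ does not cover. Let $\kappa=4^{\alpha+1}$.

\begin{lemma}
\label{lem:dom}
Let $v$ be a link, let $X,Z\subseteq L$, and let $k,\theta>0$. Suppose that every $x\in X$ satisfies $a_X(x)\le k$ and $a_Z(x)\ge\theta$, and does not cover $v$. Then
\[ a_X(v)\le\kappa\,\frac{k}{\theta}\,a_Z(v). \]
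\end{lemma}
\begin{proof}
Assume that $X\ne\emptyset$. Write $h(u)=a_u(v)$ and $h(S)=a_S(v)$. Define
\[ X'=\Big\{u\in X:\ \sum_{x\in X}h(x)a_u(x)\le2k\,h(u)\Big\}. \]
Since $\sum_{u\in X}\sum_{x\in X}h(x)a_u(x)=\sum_{x\in X}h(x)a_X(x)\le k\,h(X)$, we have $h(X')\ge h(X)/2$.

Fix $y\in Z$, and let $u\in X'$ minimize $d(u,y)/\delta_v(u)$. Then Lemma \ref{lem:ptolemy} applies to every $x\in X'$, and gives
\[ \sum_{x\in X'}h(x)a_y(x)\le4^\alpha\,\frac{h(y)}{h(u)}\sum_{x\in X'}h(x)a_u(x)\le2k\,4^\alpha h(y). \]
Summing over $y\in Z$, we get
\[ \theta\,h(X)/2\le\sum_{x\in X'}h(x)a_Z(x)\le2k\,4^\alpha h(Z). \qedhere \]
\end{proof}

Now fix an optimal partition of $L$ into feasible \emph{classes} $S_1,\ldots,S_\chi$. Let $c(u)$ be the index of the class of $u$, and write $z_c(u)=a_{S_c}(u)$. Put $\Lambda=8\kappa C_0$. We say that class $c$ is \emph{quiet} at $u$ if $z_c(u)\le\Lambda/4$, and \emph{loud} at $u$ if $z_c(u)\ge\Lambda$. By Lemma \ref{lem:model}(b), the class of $u$ is quiet at $u$. By Lemmas \ref{lem:model}(b) and \ref{lem:cover}, and since $2^\alpha C_0\le\Lambda/4$,
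\begin{equation}
\text{if $x$ covers $u$, then class $c(x)$ is quiet at $u$.}
\label{eq:cover}
\end{equation}

The key observation is that links from any number of classes can be merged at constant cost, as long as each of them finds only its own class quiet.

\begin{lemma}
\label{lem:merge}
For a set $U$ of classes, let $X_U$ be the set of links $u$ such that $c(u)\in U$ and no other class in $U$ is quiet at $u$. Then $a_{X_U}(u)\le2C_0$ for every $u\in X_U$.
\end{lemma}
\begin{proof}
Let $u\in X_U$ maximize $a_{X_U}(u)$, and let $k$ be this maximum. Put $c=c(u)$ and $X=X_U\setminus S_c$. Class $c$ is not quiet at any $x\in X$, so $a_{S_c}(x)>\Lambda/4$. No $x\in X$ covers $u$, by (\ref{eq:cover}), since $c(x)$ is not quiet at $u$. Lemma \ref{lem:dom} with $Z=S_c$ now gives
\[ a_X(u)\le\kappa\,\frac{k}{\Lambda/4}\,C_0=\frac k2 . \]
Hence $k\le a_{S_c}(u)+a_X(u)\le C_0+k/2$, and so $k\le 2C_0$.
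\end{proof}

For the rest of this subsection, fix a link $v$, and write $h(u)=a_u(v)$ and $h(S)=a_S(v)$. Let $H$ be the set of classes that are loud at $v$, and let $L_H=\bigcup_{c\in H}S_c$. For $u\in L_H$, let $\nu(u)\ge1$ be the number of classes in $H$ that are quiet at $u$.

\begin{lemma}
\label{lem:weak}
For every integer $k\ge1$, every $Z\subseteq L$ and every $\theta>0$, the set
\[ B=\{u\in L_H:\ \nu(u)\le k,\ a_Z(u)\ge\theta\} \]
satisfies $h(B)\le\Lambda k\,h(Z)/\theta$.
\end{lemma}
\begin{proof}
By (\ref{eq:cover}), no link in $L_H$ covers $v$. Form $U\subseteq H$ by including each class independently with probability $1/k$. A link $u\in B$ belongs to $X_U$ with probability $\frac1k(1-\frac1k)^{\nu(u)-1}\ge\frac1{ek}$. For every outcome $U$, Lemmas \ref{lem:merge} and \ref{lem:dom} give $h(B\cap X_U)\le2\kappa C_0\,h(Z)/\theta$. Take expectations, and note that $2e\kappa C_0\le\Lambda$.
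\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Define the rank of every link $u$ by
\[ \rho(u)=\sum_{c=1}^{\chi}\min\Big\{1,\ \sqrt{z_c(u)/\Lambda}\Big\}\ \le\ \chi . \]
For the fixed link $v$, define
\[ g(u)=\sum_{c\notin H}\sqrt{z_c(u)/\Lambda}\qquad\text{and}\qquad b=b(v)=g(v). \]
Then $\rho(v)=b+|H|$. The class of $v$ is not in $H$ and has $z_{c(v)}(v)\ge1$, so $b\ge c_0:=\Lambda^{-1/2}$. Let
\[ Q=Q(v)=\Big\{u\in L_H:\ g(u)\le\frac b2+\frac{\nu(u)}4\ \text{ and }\ a_L(u)\le\nu(u)^2a_L(v)\Big\}. \]
Below, $k$ ranges over $1,2,4,8,\ldots$, and $B_k=\{u\in L_H:k/2<\nu(u)\le k\}$. These sets partition $L_H$.

\smallskip
\emph{Property (i).} A class that is quiet at $u$ contributes at most $1/2$ to $\rho(u)$. So every $u\in L_H$ has $\rho(u)\le g(u)+|H|-\nu(u)/2$. For $u\in Q$ this yields
\begin{equation}
\rho(u)\le\rho(v)-\frac b2-\frac{\nu(u)}4 .
\label{eq:drop}
\end{equation}

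\smallskip
\emph{Property (ii).} There are three kinds of links outside $Q$. First, each class $c\notin H$ has $z_c(v)/\Lambda\le\sqrt{z_c(v)/\Lambda}$. So the links outside $L_H$ have total affectance at most $\Lambda b$ on $v$.

Second, let $B$ be the set of $u\in B_k$ with $g(u)>b/2+\nu(u)/4$, and let $M=h(B)$. For each class $c$, Lemma \ref{lem:weak} with $Z=S_c$ gives
\[ \sum_{u\in B}h(u)\sqrt{z_c(u)}\le\int_0^\infty\min\Big\{M,\ \frac{\Lambda k\,z_c(v)}{s^2}\Big\}\,ds=2\sqrt{M\Lambda k\,z_c(v)} . \]
Divide by $\sqrt\Lambda$ and sum over $c\notin H$. Since $g(u)\ge\max\{b,k\}/8$ on $B$, we obtain
\[ \frac{M\max\{b,k\}}{8}\le\sum_{u\in B}h(u)g(u)\le2b\sqrt{M\Lambda k}, \qquad\text{so}\qquad M\le256\,\Lambda\min\Big\{k,\frac{b^2}{k}\Big\}. \]
Summed over all $k$, this is at most $1024\Lambda b$. The square root in the definition of the rank is what makes this sum converge.

Third, consider the links $u\in B_k$ with $a_L(u)>\nu(u)^2a_L(v)$. Lemma \ref{lem:weak}, with $Z=L$ and $\theta=k^2a_L(v)/4$, bounds their affectance on $v$ by $4\Lambda/k$. Summed over all $k$, this is at most $8\Lambda\le8\Lambda^{3/2}b$. So (ii) holds with $c_1=1025\Lambda+8\Lambda^{3/2}$.

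\smallskip
\emph{Property (iii).} Let $r(u)=a_L(u)/a_L(v)$. On $Q\cap B_k$ we have $r(u)\le k^2$. By Lemma \ref{lem:weak} with $Z=L$, the links of $B_k$ with $r(u)\ge s$ have affectance at most $\Lambda k/s$ on $v$. Therefore
\[ \sum_{u\in Q\cap B_k}h(u)\,r(u)^2\le\int_0^{k^2}2s\cdot\frac{\Lambda k}{s}\,ds=2\Lambda k^3 . \]
By (\ref{eq:drop}) and $A\ge8$, each $u\in Q\cap B_k$ has $W(u)\le e^{-Ab/2}\,e^{-k}\,r(u)^2\,W(v)$. So (iii) holds with $c_2=2\Lambda\sum_kk^3e^{-k}$.
\end{proof}

\subsection{Acknowledgments and Feasibility}
\label{sec:acks}

It remains to relate affectance at the senders to the SINR condition.

\begin{proof}[Proof of Lemma \ref{lem:model}]
Since $I_v\le P/(\beta\ell_v^\alpha)$, every link has $\ell_v\le\beta^{-1/\alpha}(P/I_v)^{1/\alpha}\le R_v/2$.

(a) Let $X$ be the set of transmitting links, and let $v\in X$ be clear. Then every $u\in X\setminus\{v\}$ has $d(u,v)>R_v$, and
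\begin{equation}
\sum_{u\in X\setminus\{v\}}\frac{P}{d(u,v)^\alpha}<\frac{I_v}{\eta^\alpha}.
\label{eq:clear}
\end{equation}
For each such $u$ we have $d(s_u,r_v)\ge d(u,v)-\ell_v\ge d(u,v)/2$. So the interference at $r_v$ is less than $(2/\eta)^\alpha I_v\le I_v$, and the packet is received.

Now let $u\ne v$ be a link whose receiver sends an acknowledgment. Its packet was received while $s_v$ was transmitting, so $P/d(s_v,r_u)^\alpha\le I_u\le P/(\beta\ell_u^\alpha)$. Hence $\ell_u\le\beta^{-1/\alpha}d(s_v,r_u)$, and
\[ d(u,v)\le\ell_u+d(r_u,s_v)\le\frac\eta2\,d(r_u,s_v). \]
By (\ref{eq:clear}), the interference at $s_v$ in the acknowledgment slot is less than $2^{-\alpha}I_v$. The reversed link also has tolerance $I_v$, so the acknowledgment is received.

(b) For $u\in S\setminus\{v\}$ we have $d(s_u,r_v)\le d(u,v)+\ell_v\le2\delta_v(u)$. Therefore
\[ a_u(v)\le\Big(\frac{2R_v}{d(s_u,r_v)}\Big)^\alpha=\frac{(2\eta)^\alpha}{I_v}\cdot\frac{P}{d(s_u,r_v)^\alpha}. \]
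Sum over $u$, apply (\ref{eq:sinr}), and add $a_v(v)=1$.
\end{proof}

If each $R_v$ is increased by a factor of at most a constant, this proof changes only in the value of $C_0$. So a sender needs to know its tolerance only up to a constant factor.

\section{$\Omega(\log n)$ Lower Bound with Carrier Sensing}

We follow the symmetry argument of \cite{HM11}, and show that sensing does not defeat it. As in that paper, nodes are anonymous. All senders start in the same state and run the same program with private random bits, and the same goes for the receivers. We allow any node to send any message in any slot.

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $j=\lfloor1/\beta\rfloor+2$, so that $(j-1)\beta>1$. A \emph{gadget} consists of $j$ links whose senders are at one point and whose receivers are at another. Place $K=\lfloor n/j\rfloor$ gadgets on the line, along with $n-jK$ single links. Give all links the same length, with positive tolerance. If the gadgets and single links are far enough apart, then $\chi\le j$.

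Call a gadget \emph{symmetric} if, in every slot so far, its senders have either all transmitted or all listened, and likewise its receivers. When $j$ nodes at one point transmit, none of their messages can be received anywhere, since the SINR is at most $1/(j-1)<\beta$. So a symmetric gadget has delivered no packet. Moreover, its senders have all made the same observations, including power measurements, and so have its receivers.

Condition on which nodes transmitted in each slot so far, and on the contents of the messages that were received. This determines the observations of all nodes. It constrains the random bits of each node separately, so these remain independent. The senders of a symmetric gadget are subject to identical constraints. They therefore transmit in the next slot independently with a common probability $\pi$, and they all act alike with probability $\pi^j+(1-\pi)^j\ge2^{-j}$. The same holds for the receivers.

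Thus, given the past, each symmetric gadget stays symmetric with probability at least $4^{-j}$, independently of the others. After $t$ slots, the number of symmetric gadgets stochastically dominates a binomial variable with parameters $K$ and $4^{-jt}$. For $t=\lfloor(\log_2K)/(4j)\rfloor=\Omega(\log n)$, we have $4^{-jt}\ge K^{-1/2}$. So some gadget is still symmetric with probability at least $1-e^{-\sqrt K}$.
\end{proof}

\section{Conclusions}

With uniform power and one bit of carrier sensing, distributed scheduling in the SINR model takes $\Theta(\chi+\log n)$ slots. This gives a constant asymptotic approximation ratio in every metric space.

Compared with \cite{HM11}, the result makes two additional assumptions, and our proof needs both. Carrier sensing and knowledge of the link's tolerance let a sender learn about its surroundings without transmitting; we prove no new upper bound for the model with acknowledgments alone. Uniform power makes interference at the sender a good proxy for interference at the receiver, and it underlies the domination principle. For powers proportional to $\ell_v^{\phi\alpha}$ with $1/\alpha<\phi<1$, even centralized first-fit scheduling can lose a logarithmic factor \cite{HT15b}. Extending our bound to such powers is therefore likely to require a way of giving priority to long links.

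\end{document}
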